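\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.5cm,top=3.2cm,right=3.5cm,bottom=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Wedge}{\mathsf{\Lambda}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{remark}\newtheorem{obs}[teo]{Remark}

\begin{document}

\title{\textbf{A linear inequality about matrix products\\ and the length it requires}}
\author{Claude}
\date{Autonomous unpublished manuscript}
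\maketitle

\begin{abstract}
Oreg\'on-Reyes bounded the norm of a product of $N$ matrices of order $d$ over a local field by the power $1/r$ of the normalized spectral radii of its consecutive subproducts, with $N=\exp(O(d^2))$ and $r$ doubly exponential. We prove this inequality with $r=1$ and $N=\exp(O(d\log^2 d))$. In characteristic zero $N=d^{4d}$ suffices, and traces may replace spectral radii. Over $\R$ and $\C$, the multiplicative constant can be any number greater than $1$, uniformly over operator norms. We also construct long nonzero products all of whose subproducts are nilpotent. They show that the least length valid for all local fields is $\exp(d^{1+o(1)})$, and that no local field admits a polynomial length.
\end{abstract}

\section{Introduction}

Fix an integer $d\geq 2$, and write $M_d(k)$ for the algebra of $d\times d$ matrices over a field $k$. By a \textit{local field} we mean $\R$ or $\C$ with the usual absolute value, or a non-discrete locally compact field with an ultrametric absolute value. Over such a field every matrix $A$ has a spectral radius $\rho(A)$.

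For a bounded set $\mathcal M\subset M_d(\C)$, the \textit{joint spectral radius} of Rota and Strang \cite{rota} is
\[
\mathfrak R(\mathcal M)=\inf_{n\geq 1}\big(\sup\{\|A_n\cdots A_1\|: A_i\in\mathcal M\}\big)^{1/n}.
\]
Berger and Wang \cite{bw} showed that it can be recovered from the spectral radii of products of elements of $\mathcal M$. Bochi \cite{bochi} derived this from an inequality involving products of bounded length, and Breuillard \cite{bre} obtained such inequalities with lengths and constants polynomial in $d$.

These results use all the words in the alphabet $\mathcal M$. Oreg\'on-Reyes \cite{or} found an inequality that uses a single word. A \textit{subproduct} of $A_n\cdots A_1$ is a matrix $A_\beta\cdots A_\alpha$ with $1\leq\alpha\leq\beta\leq n$. Given a submultiplicative norm $\|.\|$ and nonzero matrices $A_1,\dots,A_n$, put
\[
\Gamma=\max_{1\leq\alpha\leq\beta\leq n}\frac{\rho(A_\beta\cdots A_\alpha)}{\prod_{\alpha\leq i\leq\beta}\|A_i\|},
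\qquad
\Gamma_{\Tr}=\max_{1\leq\alpha\leq\beta\leq n}\frac{|\Tr(A_\beta\cdots A_\alpha)|}{\prod_{\alpha\leq i\leq\beta}\|A_i\|}.
\]
Then $\Gamma\leq 1$ and $\Gamma_{\Tr}\leq d\,\Gamma$.

\begin{teo}[{\cite[Thm.~1.2]{or}}]\label{old}
Let $k$ be a local field and $\|.\|$ a submultiplicative norm on $M_d(k)$. For some $N\leq\prod_{i=1}^d\binom di$, $r\leq (Nd+1)^{Nd^2+2}$ and $C>1$, all nonzero $A_1,\dots,A_n\in M_d(k)$ with $n\geq N$ satisfy
\begin{equation}\label{eqold}
\|A_n\cdots A_1\|\leq C\,\Gamma^{1/r}\prod_{i=1}^n\|A_i\|.
\end{equation}
\end{teo}

The bound on $N$ is $\exp((\frac12+o(1))d^2)$. The bound on $r$, which comes from the effective Nullstellensatz, is exponential in $N$. We know of no later improvement of either. Our main result removes the exponent and shortens the product at the same time.

\begin{teo}\label{main}
Let $k$ be a local field and $\|.\|$ a submultiplicative norm on $M_d(k)$. Put
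\[
N=d^{4d}\ \text{ if }\Char k=0,\qquad N=2^{2d\log_2^2(8d)}\ \text{ otherwise}.
\]
There is $C=C(d,k,\|.\|)$ such that all nonzero $A_1,\dots,A_n\in M_d(k)$ with $n\geq N$ satisfy
\begin{equation}\label{eqmain}
\|A_n\cdots A_1\|\leq C\,\Gamma\prod_{i=1}^n\|A_i\|.
\end{equation}
If $\Char k=0$, this remains true with $\Gamma_{\Tr}$ in place of $\Gamma$.
\end{teo}

These lengths are smaller than the one in Theorem \ref{old} once $d$ is large. For every $d$, the same proof also gives \eqref{eqold} with $N\leq\prod_i\binom di$ and $r\leq 2^dN$ (see Theorem \ref{general} and Lemma \ref{choices}).

Over $\C$, it is shown in \cite{or} that the constant in \eqref{eqold} can be chosen independently of the operator norm, but it still depends on $d$. We remove this dependence, and find which constants are possible.

\begin{teo}\label{arch}
Let $k=\R$ or $\C$, and let $0<\eps<1$.
\begin{enumerate}
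\item[(a)] If $n\geq(7d/\eps)^{8d}$, then \eqref{eqmain} holds with $C=(1-\eps)^{-1}$ for every operator norm on $M_d(k)$.
\item[(b)] If $1\leq n<(2\eps-\eps^2)^{-(d-1)/2}$, then \eqref{eqmain} with this $C$ fails for the Euclidean operator norm and some $A_1,\dots,A_n$.
\end{enumerate}
\end{teo}

So every $C>1$ is attained, while $C=1$ fails at every length. Any constant independent of $d$ requires a length exponential in $d$. For $\eps\leq 1/(7d)$ the two bounds lie between $\eps^{-d/8}$ and $\eps^{-16d}$, so in this range the optimal length is $\eps^{-\Theta(d)}$.

When $C$ is unrestricted, the obstruction to short lengths is algebraic. For any field $k$, let $N_k(d)$ be the least $N$ such that every product of $N$ matrices in $M_d(k)$ whose subproducts are all nilpotent is zero. Inequality \eqref{eqold} cannot hold at a length below $N_k(d)$, whatever $r$ and $C$ are. The general bounds in \cite{or} are $d\leq N_k(d)\leq\prod_i\binom di$, which leave room for the polynomial behavior found in \cite{bre}. We rule this out over every local field. Define $N_k^{\Tr}(d)$ in the same way, with ``of trace zero'' in place of ``nilpotent''.

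\begin{teo}\label{nil}
If $\Char k=p>0$, then
\begin{equation}\label{nilp}
p^{d/p^2}\leq N_k(d)\leq 2^{d\log_2^2(8d)}.
\end{equation}
If $\Char k=0$, then
\begin{align}
2^{\lfloor\sqrt{d/2}\rfloor}&\leq N_k(d)\leq d^{d-1}(d-1)!,\label{nil0}\\
\lceil d/2\rceil^{\lfloor d/2\rfloor}&\leq N_k^{\Tr}(d)\leq d^d\,d!.\label{niltr}
\end{align}
\end{teo}

Taking $k=\F_2((t))$, we see that a length valid for all local fields, in Theorem \ref{old} or in Theorem \ref{main}, is at least $2^{d/4}$. Hence in both theorems \textit{the optimal such length is $\exp(d^{1+o(1)})$}. By \eqref{niltr}, the optimal length for the trace form of Theorem \ref{main} is $d^{\Theta(d)}$. We do not determine the order of $\log N_k(d)$ in characteristic zero; see Section \ref{final}.

The finiteness of $N_k(d)$ also follows from a theorem of Jacob \cite{jacob} (see also \cite{reu,okn}): every long enough product has a subproduct $Q$ with $\rank Q^2=\rank Q$. The bounds we know along these lines, including those given by the recent factorization trees in \cite{aglsw,glsw}, are again $\exp(O(d^2))$. Like these works and \cite{or}, we argue by descending induction on the rank. Each step bounds the size of a triangular matrix by its rank, as in the proofs of the skew two-families theorem \cite{lovasz,frankl}. The saving comes from the choice of this matrix. At rank $s$ the argument of \cite{or} uses the $s$-th exterior power, at a cost of $\binom ds$. We use the trace, at a cost of $ds$. Our argument is also stable under perturbation, so the Nullstellensatz is not needed.

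\paragraph{Organization of the paper.} The upper bounds of Theorem \ref{nil} are proved in Section \ref{upper}, and the lower bounds in Section \ref{lower}. Section \ref{ineq} makes the argument of Section \ref{upper} quantitative, and contains the proofs of Theorems \ref{main} and \ref{arch}. Section \ref{final} gives a consequence for the Berger-Wang formula and lists the remaining gaps.

\section{Proof of the upper bounds in Theorem \ref{nil}}\label{upper}

Here $k$ is any field. For a rectangular matrix $A$, let $\Wedge^qA$ be its matrix of $q\times q$ minors, so that $\Wedge^q(AB)=\Wedge^qA\,\Wedge^qB$. If $A$ is square, then $\Tr\Wedge^qA$ is the $q$-th elementary symmetric function of its eigenvalues. In particular it vanishes when $A$ is nilpotent and $q\geq1$.

\begin{lema}\label{drop}
Let $1\leq q\leq s\leq d$ be such that $\binom sq\neq0$ in $k$, and put $m=\binom dq\binom sq$. Suppose that $B_1,\dots,B_m\in M_d(k)$ have rank at most $s$, and that $\Tr\Wedge^qQ=0$ for every subproduct $Q$ of $P=B_m\cdots B_1$. Then $\rank P<s$.
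\end{lema}

\begin{proof}
Otherwise there are a $d\times s$ matrix $X$ and an $s\times d$ matrix $Y$ with $YPX=I_s$. For $0\leq i,j\leq m$ define
\[
U_j=B_j\cdots B_1X,\qquad W_i=YB_m\cdots B_{i+1},
\]
where empty products are the identity, and
\begin{equation}\label{tij}
t_{ij}=\Tr\big(\Wedge^qW_i\,\Wedge^qU_j\big)=\Tr\Wedge^q(W_iU_j)=\Tr\Wedge^q(U_jW_i).
\end{equation}
The matrices $\Wedge^qU_j$ lie in a vector space of dimension $m$, and $t_{ij}$ is a linear function of $\Wedge^qU_j$. So the matrix $(t_{ij})$, which has order $m+1$, is singular.

Since $W_iU_i=I_s$, we have $t_{ii}=\binom sq\neq0$. Now let $i<j$ and $Q=B_j\cdots B_{i+1}$. The matrix $U_j=QU_i$ has rank $s$, and $\rank Q\leq s$, so $U_j$ and $Q$ have the same image. The projection $U_jW_j$ is the identity on this image. Therefore $Q=U_jW_jQ=U_jW_i$, and $t_{ij}=\Tr\Wedge^qQ=0$. Thus $(t_{ij})$ is triangular with nonzero diagonal, a contradiction.
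\end{proof}

We call $\q=(q_1,\dots,q_d)$ \textit{admissible} for $k$ if $1\leq q_s\leq s$ and $\binom s{q_s}\neq0$ in $k$ for all $s$. For such $\q$ we write
\[
m_s=\binom d{q_s}\binom s{q_s},\qquad N(\q)=\prod_{s=1}^dm_s,\qquad r(\q)=\prod_{s=1}^d(m_s+1).
\]
Note that $N(\q)\leq r(\q)\leq2^dN(\q)$.

\begin{prop}\label{exact}
Let $\q$ be admissible, $N=N(\q)$ and $A_1,\dots,A_N\in M_d(k)$. If $\Tr\Wedge^{q_s}Q=0$ for all $s$ and all subproducts $Q$ of $A_N\cdots A_1$, then $A_N\cdots A_1=0$.
\end{prop}

\begin{proof}
Put $n_s=m_s\cdots m_d$ and $n_{d+1}=1$. We show by descending induction that subproducts of length $n_s$ have rank less than $s$. This is trivial for $s=d+1$. For $s\leq d$, cut a subproduct of length $n_s$ into $m_s$ blocks of length $n_{s+1}$. Each block has rank at most $s$, so Lemma \ref{drop} applies. The case $s=1$ is the proposition.
\end{proof}

\subsection{Some admissible sequences}

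\begin{lema}\label{choices}
\begin{enumerate}
\item[(i)] The sequence $q_s=s$ is admissible for every field, and $N(\q)=\prod_s\binom ds$.
\item[(ii)] In characteristic zero, $\q=(1,\dots,1)$ is admissible, with $N(\q)=d^dd!$ and $N(\q)r(\q)\leq d^{4d}$. So is $\q=(1,\dots,1,d)$, with $N(\q)=d^{d-1}(d-1)!$.
\item[(iii)] Let $p$ be a prime, and let $q_s$ be the largest power of $p$ dividing $s$. Then $p\nmid\binom s{q_s}$ for all $s$, and $r(\q)\leq 2^{d\log_2^2(8d)}$.
\end{enumerate}
\end{lema}

\begin{proof}
Part (i) and the values of $N(\q)$ in (ii) are immediate. For $\q=(1,\dots,1)$ we have $m_s(m_s+1)=ds(ds+1)$. This is at most $d^4/2$ for $s=1$, at most $d^4$ for $1<s<d$, and at most $2d^4$ for $s=d$. This proves (ii).

For (iii), write $q=q_s$. Modulo $p$ we have $(1+z)^s\equiv(1+z^q)^{s/q}$, so $\binom sq\equiv s/q\not\equiv0$. Also $m_s\leq(ed/q)^{2q}$, whence $m_s+1\leq(4d/q)^{2q}$. At most $d/p^j$ values of $s$ have $q_s=p^j$. Therefore
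\[
\log_2r(\q)\leq2d\sum_{j\geq0,\ p^j\leq d}\log_2\frac{4d}{p^j}
\leq2d\sum_{0\leq j\leq\log_2d}\big(\log_2(4d)-j\big)\leq d\log_2^2(8d).\qedhere
\]
\end{proof}

The upper bounds in \eqref{nilp}, \eqref{nil0} and \eqref{niltr} follow from Proposition \ref{exact} and parts (ii) and (iii) of this lemma.

\section{Proof of the lower bounds in Theorem \ref{nil}}\label{lower}

A nonzero product of $n$ matrices with nilpotent subproducts shows that $N_k(d)\geq n+1$, and similarly for $N_k^{\Tr}(d)$. Adding zero rows and columns shows that both quantities are non-decreasing in $d$.

Our three examples share one construction. Let $S$ be a finite ordered set with at least two elements, and list $S^h$ in lexicographic order as $x^0<x^1<\dots<x^n$, where $n=|S|^h-1$. For distinct $x,y\in S^h$, let $\ell(x,y)$ be the first coordinate in which they differ.

\begin{lema}\label{tree}
Let $E$ and $V$ be finite dimensional vector spaces. Let $\pi_1,\dots,\pi_h\in\End(E)$ be nonzero and satisfy $\pi_a\pi_b=\pi_{\min(a,b)}$. For $x\in S^h$, let $U_x:E\to V$ and $W_x:V\to E$ be linear maps with $W_xU_x=I$. Define
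\[
A_i=U_{x^i}\,\pi_{\ell(x^{i-1},x^i)}\,W_{x^{i-1}}\in\End(V),\qquad1\leq i\leq n.
\]
Then $A_n\cdots A_1\neq0$. Suppose that $\pi_\ell W_xU_y\pi_\ell$ is nilpotent (respectively, has trace zero) whenever $x<y$ and $\ell=\ell(x,y)$. Then so is (respectively, so has) every subproduct of $A_n\cdots A_1$.
\end{lema}

\begin{proof}
Let $i<j$, $x=x^i$, $y=x^j$ and $\ell=\ell(x,y)$. In lexicographic order, $\ell$ is the minimum of $\ell(x^{t-1},x^t)$ over $i<t\leq j$. Hence
\[
A_j\cdots A_{i+1}=U_y\pi_\ell W_x=(U_y\pi_\ell)(\pi_\ell W_x).
\]
This is nonzero because $U_y$ is injective and $W_x$ is surjective. Exchanging the two factors affects neither the trace nor nilpotency.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{nilp}]
It is enough to work over $\F_p$. Let $s\geq1$ be a power of $p$. Take $h=1$, $\pi_1=I$, $S=E=\F_{p^s}$ with any order, and $V=E^p$. Define $\F_p$-linear maps by
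\[
U_yv=(v,\,yv^p,\dots,y^{p-1}v^p),\qquad
W_x(v_0,\dots,v_{p-1})=v_0-x^{p-1}v_0^p-\sum_{i=1}^{p-1}x^{p-1-i}v_i.
\]
In characteristic $p$ we have $\sum_{i=0}^{p-1}x^{p-1-i}y^i=(y-x)^{p-1}$, so
\[
W_xU_yv=v-(y-x)^{p-1}v^p.
\]
In particular $W_xU_x=I$. If $t=y-x\neq0$, then $t\cdot W_xU_yv=tv-(tv)^p$. So $W_xU_y$ is conjugate to the Artin-Schreier map $I-F$, where $Fv=v^p$. Since $s$ is a power of $p$, we have $(I-F)^s=I-F^s=0$. Lemma \ref{tree} now gives $N_k(ps)\geq p^s$.

If $d\geq p$, take $s$ maximal with $ps\leq d$; then $s>d/p^2$. If $d<p$, then $p^{d/p^2}<2\leq N_k(d)$.
\end{proof}

In characteristic zero, Lemma \ref{drop} shows that an example with $h=1$ has length less than $d^2$. So we need many levels, and the later coordinates of $x$ and $y$ must not disturb the nilpotency created by the first one in which they differ. We arrange this by evaluating one polynomial at a different point for each level.

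\begin{proof}[Proof of the lower bound in \eqref{nil0}]
The proof works over any infinite field. Let $h=\lfloor\sqrt{d/2}\rfloor$ and $S=\{0,1\}$, and choose distinct $a_1,\dots,a_h\in k$. For $1\leq\ell\leq h$, let $E_\ell\subset k[z]$ be the space of polynomials of degree less than $\ell h$. Let $R_\ell:k[z]\to E_\ell$ be the remainder on division by $(z-a_\ell)^{\ell h}$. On $E=E_h$ define
\[
\pi_\ell=R_\ell R_{\ell+1}\cdots R_h.
\]
This is a projection onto $E_\ell$. For $a<b$ we have $E_a\subset E_b$ and $\pi_a=R_a\cdots R_{b-1}\pi_b$, so $\pi_b\pi_a=\pi_a\pi_b=\pi_a$.

For a polynomial $\phi$ of degree less than $h$, define $T_\phi\in\End(E)$ by $T_\phi f=R_h(\phi f)$. If $\ell<h$ and $f\in E_\ell$, then $\phi f\in E_{\ell+1}$ is fixed by $R_{\ell+1},\dots,R_h$. Hence
\[
\pi_\ell T_\phi f=R_\ell(\phi f)\qquad\text{for all }f\in E_\ell,
\]
and this also holds for $\ell=h$. In other words, $\pi_\ell T_\phi$ acts on $E_\ell$ as multiplication by $\phi$ on $k[z]/(z-a_\ell)^{\ell h}$. It follows that $\pi_\ell T_\phi\pi_\ell$ is nilpotent if $\phi(a_\ell)=0$.

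For $x\in S^h$, let $\psi_x$ be the polynomial of degree less than $h$ with $\psi_x(a_\ell)=x_\ell$ for all $\ell$. Put $V=E\oplus E$ and
\[
U_yf=(f,T_{\psi_y}f),\qquad W_x(f,g)=f+T_{\psi_x}f-g.
\]
Then $W_xU_y=T_\phi$ with $\phi=1+\psi_x-\psi_y$, and in particular $W_xU_x=I$. If $x<y$ and $\ell=\ell(x,y)$, then $x_\ell=0$ and $y_\ell=1$, so $\phi(a_\ell)=0$. Since $\dim V=2h^2\leq d$, Lemma \ref{tree} gives $N_k(d)\geq2^h$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{niltr}]
We may assume $d\geq3$. Let $h=\lfloor d/2\rfloor$, $m=\lceil d/2\rceil$ and $S=\{1,\dots,m\}$. Let $V$ have basis $e_1,\dots,e_h,f_1,\dots,f_m$, let $E$ be the span of the $e_b$, and let $\pi_\ell$ be the coordinate projection of $E$ onto the span of $e_1,\dots,e_\ell$. Writing $[\,\cdot\,]$ for the indicator of a statement, put
\[
U_ye_b=e_b+f_{y_b},\qquad
W_xe_b=e_b+\sum_{a=1}^ha\,[x_b\neq x_a]\,e_a,\qquad
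W_xf_t=-\sum_{a=1}^ha\,[t\neq x_a]\,e_a.
\]
The $(a,b)$ entry of $W_xU_y$ is $[a=b]+a\big([x_b\neq x_a]-[y_b\neq x_a]\big)$. So $W_xU_x=I$, and for $\ell=\ell(x,y)$ we get
\[
\Tr(\pi_\ell W_xU_y\pi_\ell)=\sum_{a=1}^\ell\big(1-a\,[y_a\neq x_a]\big)=\ell-\ell=0.
\]
Lemma \ref{tree} gives $N_k^{\Tr}(d)\geq m^h$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{ineq}

From now on $k$ is a local field. We give each space $k^a$ the Euclidean norm if $k=\R$ or $\C$, and the maximum norm otherwise. The resulting operator norm on rectangular matrices is denoted by $\|.\|_0$. In the ultrametric case it is the largest absolute value of an entry. For $A\in M_d(k)$ put $\omega_s(A)=\|\Wedge^sA\|_0$ for $1\leq s\leq d$, and $\omega_{d+1}(A)=0$. Each $\omega_s$ is submultiplicative. We use three standard facts.

\begin{enumerate}
\item[(F1)] Every $A\in M_d(k)$ equals $K\diag(\sigma_1,\dots,\sigma_d)K'$, with $K,K'$ isometries and $|\sigma_1|\geq\dots\geq|\sigma_d|$. Moreover $\omega_s(A)=|\sigma_1\cdots\sigma_s|$. This is the singular value decomposition, or the Smith normal form.
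\item[(F2)] If a matrix $A$ has exactly $q$ columns, each of norm at most $1$, then $\|\Wedge^qA\|_0\leq1$. The same holds for rows. This is Hadamard's inequality.
\item[(F3)] If $\|A\|_0,\|E\|_0\leq1$, then $\|\Wedge^qA\|_0\leq1$ and $\|\Wedge^q(A-E)-\Wedge^qA\|_0\leq(2^q-1)\|E\|_0$. In the Euclidean case, view $\Wedge^q$ as a restriction of the $q$-th tensor power. In the ultrametric case, expand the minors.
\end{enumerate}

The following is a quantitative form of Lemma \ref{drop}.

\begin{lema}\label{qdrop}
Let $1\leq q\leq s\leq d$ be such that $b=\binom sq\neq0$ in $k$. Put $m=\binom dq\binom sq$, and let $c\geq(m+1)(3^d/|b|)^2$. Let $\lambda\geq0$ and $B_1,\dots,B_m\in M_d(k)$ satisfy
\[
\|B_i\|_0\leq1,\qquad\omega_{s+1}(B_i)\leq\lambda,\qquad|\Tr\Wedge^qQ|\leq\lambda
\]
for all $i$ and all subproducts $Q$ of $P=B_m\cdots B_1$. Then $\omega_s(P)^{m+1}\leq c^m\lambda$.
\end{lema}

\begin{proof}
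Put $\delta=\omega_s(P)\leq1$. Since $|b|\leq2^d$ we have $c\geq1$, so we may assume $\lambda<\delta$. By (F1) there are a $d\times s$ matrix $X$ and an $s\times d$ matrix $Y$, both of norm at most $1$, such that $G=YPX$ is diagonal and $|\det G|=\delta$. The entries of $G$ have absolute value at most $1$, so $\|\Wedge^q(G^{-1})\|_0\leq1/\delta$. Define
\[
U_j=B_j\cdots B_1X,\qquad W_i=G^{-1}YB_m\cdots B_{i+1}\qquad(0\leq i,j\leq m),
\]
and define $t_{ij}$ by \eqref{tij}. As before, $(t_{ij})$ is singular and $t_{ii}=b$. Since $\|\Wedge^qU_j\|_0\leq1$ and $\|\Wedge^qW_i\|_0\leq1/\delta$, we have
\begin{equation}\label{all}
|t_{ij}|\leq\binom sq\frac1\delta\leq\frac{3^d}\delta\qquad\text{for all }i,j.
\end{equation}

We now estimate the entries above the diagonal. Let $i<j$, and put
\[
Q=B_j\cdots B_{i+1},\qquad Z=YB_m\cdots B_{j+1},\qquad E=Q-U_jW_i.
\]
Then $G=ZQU_i$ and $E=Q-QU_iG^{-1}ZQ$. For a column $v$ and a row $w$ of norm at most $1$, the Schur complement formula gives
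\[
(\det G)\,wEv=\det\begin{pmatrix}ZQU_i&ZQv\\ wQU_i&wQv\end{pmatrix}
=\det\left(\begin{pmatrix}Z\\ w\end{pmatrix}Q\begin{pmatrix}U_i&v\end{pmatrix}\right).
\]
If $s=d$, the last determinant is zero. Otherwise, by multiplicativity of $\Wedge^{s+1}$ and (F2), its absolute value is at most $\omega_{s+1}(Q)\leq\lambda$. In both cases $\|E\|_0\leq\lambda/\delta<1$. Since $t_{ij}=\Tr\Wedge^q(Q-E)$, (F3) yields
\begin{equation}\label{above}
|t_{ij}|\leq\lambda+\binom dq(2^q-1)\frac\lambda\delta\leq\binom dq2^q\,\frac\lambda\delta\leq\frac{3^d\lambda}\delta\qquad\text{for }i<j.
\end{equation}

Finally, expand $\det(t_{ij})=0$ as a sum over permutations. The identity contributes $b^{m+1}$, and every other term contains an entry above the diagonal. By \eqref{all} and \eqref{above},
\[
|b|^{m+1}\leq(m+1)!\,\lambda\,(3^d/\delta)^{m+1}.
\]
The lemma follows because $(m+1)!\leq(m+1)^m$ and $m+1\leq2m$.
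\end{proof}

\begin{prop}\label{qexact}
Let $\q$ be admissible, $N=N(\q)$, $r=r(\q)$, and
\[
c=\max_{1\leq s\leq d}\,(m_s+1)\Big(3^d\big/\big|\tbinom s{q_s}\big|\Big)^2.
\]
Suppose that $\|A_1\|_0,\dots,\|A_N\|_0\leq1$, and that $|\Tr\Wedge^{q_s}Q|\leq\lambda$ for all $s$ and all subproducts $Q$ of $A_N\cdots A_1$. Then $\|A_N\cdots A_1\|_0\leq c\lambda^{1/r}$.
\end{prop}

\begin{proof}
We may assume $\lambda\leq1$. Put $n_s=m_s\cdots m_d$ and $r_s=(m_s+1)\cdots(m_d+1)$, with $n_{d+1}=r_{d+1}=1$. We claim that every subproduct $P$ of length $n_s$ has $\omega_s(P)\leq c\lambda^{1/r_s}$. This is trivial for $s=d+1$. For $s\leq d$, cut $P$ into $m_s$ blocks of length $n_{s+1}$. By induction, Lemma \ref{qdrop} applies to these blocks with $c\lambda^{1/r_{s+1}}\geq\lambda$ in place of $\lambda$. It gives $\omega_s(P)^{m_s+1}\leq c^{m_s+1}\lambda^{1/r_{s+1}}$, which is the claim. Now take $s=1$.
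\end{proof}

\begin{teo}\label{general}
Let $\|.\|$ be a submultiplicative norm on $M_d(k)$. Let $\q$ be admissible, $N=N(\q)$ and $r=r(\q)$. There is a constant $C$ such that all nonzero $A_1,\dots,A_n\in M_d(k)$ with $n\geq N$ satisfy
\[
\|A_n\cdots A_1\|\leq(C\,\Gamma)^{\lfloor n/N\rfloor/r}\prod_{i=1}^n\|A_i\|.
\]
If $\q=(1,\dots,1)$, this remains true with $\Gamma_{\Tr}$ in place of $\Gamma$.
\end{teo}

\begin{proof}
First let $n=N$. All norms on $M_d(k)$ are equivalent, so for some $D\geq1$ we have $D^{-1}\|A\|\leq\|A\|_0\leq D\|A\|$ for all $A$. The inequality is homogeneous in each $A_i$, and the values of $\|.\|_0$ are absolute values of elements of $k$. So we may assume $\|A_i\|_0=1$ for all $i$.

Every subproduct $Q$ then satisfies $\rho(Q)\leq\min(1,D^N\Gamma)$, and hence
\[
|\Tr\Wedge^qQ|\leq\binom dq\rho(Q)^q\leq2^dD^N\Gamma\qquad(1\leq q\leq d).
\]
Also $|\Tr Q|\leq D^N\Gamma_{\Tr}$. Thus Proposition \ref{qexact} applies with $\lambda=2^dD^N\Gamma$, or with $\lambda=D^N\Gamma_{\Tr}$ if $\q=(1,\dots,1)$. We obtain
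\[
\|A_N\cdots A_1\|\leq Dc\lambda^{1/r}\leq D^{N+1}c\lambda^{1/r}\prod_{i=1}^N\|A_i\|.
\]
This is the assertion for $n=N$, with $C=2^dD^N(D^{N+1}c)^r$. For general $n$, cut the product into $\lfloor n/N\rfloor$ blocks of length $N$ and a remainder, and use submultiplicativity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\q=(1,\dots,1)$ in characteristic zero, and take $\q$ as in Lemma \ref{choices}(iii) in characteristic $p$. By that lemma, $n\geq N(\q)r(\q)$. So the exponent in Theorem \ref{general} is at least $1$, which gives \eqref{eqmain} when $C\,\Gamma\leq1$. When $C\,\Gamma>1$, \eqref{eqmain} is trivial. The same argument applies to $\Gamma_{\Tr}$ in characteristic zero.
\end{proof}

\begin{obs}
Let $k$ be ultrametric with residue characteristic $p$, and take $\q$ as in Lemma \ref{choices}(iii). Then $|\binom s{q_s}|=1$, and the ultrametric inequality removes every combinatorial factor from the estimates above. So for the norm $\|.\|_0$ and $n\geq2^{2d\log_2^2(8d)}$, inequality \eqref{eqmain} holds with $C=1$.
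\end{obs}

\subsection{The real and complex cases}

Let $k=\R$ or $\C$ and $0<\eps<1$. Fix a norm $\|.\|$ on $k^d$, and use the same symbol for its operator norm. To absorb the constant $c$ we need products to decay as soon as $\Gamma\leq1-\eps$. For this we use the pigeonhole argument of Elsner \cite{elsner} and Breuillard \cite{bre}. The next lemma, which rests on a classical estimate for powers of a matrix, allows us to run it at a scale polynomial in $\eps/d$.

\begin{lema}\label{move}
If $\|A\|\leq1$ and $\rho(A)\leq1-\eps$, then $\|Ax-x\|\geq\frac{\eps^2}{12d}\|x\|$ for all $x\in k^d$.
\end{lema}

\begin{proof}
Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $A$, and let $m=\lceil8d/\eps^2\rceil\leq9d/\eps^2$. By Newton's interpolation formula, the remainder of $z^m$ modulo the characteristic polynomial of $A$ is
\[
R(z)=\sum_{j=0}^{d-1}h_{m-j}(\mu_1,\dots,\mu_{j+1})\prod_{i=1}^j(z-\mu_i).
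\]
Here $h_{m-j}$ is the complete homogeneous symmetric polynomial, a sum of $\binom mj$ monomials of degree $m-j$. The coefficients of $R$ lie in $k$, and $A^m=R(A)$ by the Cayley-Hamilton theorem. So $\|A^m\|$ is at most the sum of the absolute values of these coefficients:
\[
\|A^m\|\leq\sum_{j=0}^{d-1}\binom mj(1-\eps)^{m-j}2^j\leq\Big(\frac4\eps\Big)^{d-1}\Big(1-\frac\eps2\Big)^m\leq\Big(\frac4\eps\Big)^{d-1}e^{-4d/\eps}\leq\frac14.
\]
Therefore $\frac34\|x\|\leq\|A^mx-x\|\leq m\|Ax-x\|$.
\end{proof}

\begin{lema}\label{half}
Let $L=\lfloor(7d/\eps)^{4d}\rfloor$. If $\|A_1\|,\dots,\|A_L\|\leq1$ and every subproduct of $A_L\cdots A_1$ has spectral radius at most $1-\eps$, then $\|A_L\cdots A_1\|\leq1/2$.
\end{lema}

\begin{proof}
Otherwise there is a unit vector $x_0$ such that all the vectors $x_i=A_i\cdots A_1x_0$ have norm in $(1/2,1]$. By Lemma \ref{move}, the points $x_0,\dots,x_L$ are at mutual distances greater than $\eta=\eps^2/(24d)$. The balls of radius $\eta/2$ around them are disjoint and lie in a ball of radius $1+\eta/2$. Comparing volumes gives $L+1\leq(1+2/\eta)^{2d}\leq(7d/\eps)^{4d}$, a contradiction.
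\end{proof}

\begin{proof}[Proof of Theorem \ref{arch}]
(a) Normalize so that $\|A_i\|=1$ for all $i$. If $\Gamma\geq1-\eps$ there is nothing to prove. We assume $\Gamma<1-\eps$ and show that $\|A_n\cdots A_1\|\leq\Gamma$.

By Auerbach's lemma, in a suitable basis $\max_i|x_i|\leq\|x\|\leq\sum_i|x_i|$ for all $x\in k^d$. In this basis $d^{-1}\|A\|\leq\|A\|_0\leq d\|A\|$ for all $A$. By Lemma \ref{half}, every subproduct $B$ of length $dL$ satisfies $\|B\|_0\leq d\,2^{-d}\leq1$.

Let $\q=(1,\dots,1)$, $N=N(\q)\geq8$ and $r=r(\q)$. The constant of Proposition \ref{qexact} satisfies $c\leq(d^2+1)9^d\leq2^{5d}$. Apply that proposition with $\lambda=d\,\Gamma$ to $N$ consecutive blocks of length $dL$. It shows that every subproduct $P$ of length $dLN$ satisfies
\[
\|P\|\leq d\,c\,(d\,\Gamma)^{1/r}\leq2^{7d}\,\Gamma^{1/r}.
\]
By Lemma \ref{half}, a further $7dL$ factors contribute at most $2^{-7d}$. So every subproduct of length $dL(N+7)$ has norm at most $\Gamma^{1/r}$. There is room for $r$ disjoint such subproducts, since by Lemma \ref{choices}(ii)
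\[
dL(N+7)r\leq2dL\,Nr\leq2d\,(7d/\eps)^{4d}d^{4d}\leq(7d/\eps)^{8d}\leq n.
\]

(b) Choose a maximal set $\mathcal V$ of unit vectors in $\R^d$ with $|\langle v,v'\rangle|<1-\eps$ for distinct $v,v'\in\mathcal V$. Put $\sigma=(2\eps-\eps^2)^{1/2}$. By maximality, every unit vector makes an angle of sine at most $\sigma$ with one of the lines $\R v$, $v\in\mathcal V$. For a single line, the proportion of such unit vectors is
\[
\int_0^\sigma\frac{t^{d-2}\,dt}{\sqrt{1-t^2}}\bigg/\int_0^1\frac{t^{d-2}\,dt}{\sqrt{1-t^2}}\leq\sigma^{d-1},
\]
as one sees by substituting $t=\sigma u$ in the numerator. So $|\mathcal V|\geq\sigma^{-(d-1)}>n$. Take distinct $v_0,\dots,v_n\in\mathcal V$ and put $A_i=v_iv_{i-1}^{t}$. Each subproduct $A_j\cdots A_{i+1}=v_jv_i^{t}$ has norm $1$ and spectral radius $|\langle v_i,v_j\rangle|$. Thus $\|A_n\cdots A_1\|=\prod_i\|A_i\|=1$, while $\Gamma<1-\eps$.
\end{proof}

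\section{Final remarks}\label{final}

Lemma \ref{half} also gives an explicit form of the Berger-Wang formula. Breuillard \cite[Thm.~3]{bre} proved such a statement with length $3^d4^{d^2}\eps^{-d^2}$. Here the exponent is linear in $d$.

\begin{coro}
Let $\mathcal M\subset M_d(\C)$ be bounded with $\mathfrak R(\mathcal M)=1$, and let $0<\eps<1$. Some product of at most $(7d/\eps)^{4d}$ elements of $\mathcal M$ has spectral radius greater than $1-\eps$.
\end{coro}

\begin{proof}
Suppose not. Let $L$ be as in Lemma \ref{half}, and choose $t>1$ with $t^L<2$. By \cite{rota}, $\mathfrak R(\mathcal M)$ is the infimum of $\sup_{A\in\mathcal M}\|A\|$ over all operator norms. So for some operator norm, $\|A\|\leq t$ for all $A\in\mathcal M$. Applying Lemma \ref{half} to the matrices $A/t$, we find that all products of $L$ elements of $\mathcal M$ have norm at most $t^L/2<1$. This contradicts $\mathfrak R(\mathcal M)=1$.
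\end{proof}

Two gaps remain in Theorem \ref{nil}. First, over infinite fields of a fixed positive characteristic, the bounds on $\log N_k(d)$ differ by a factor of order $\log^2d$. Over a fixed finite field there is no such gap. Indeed, if the subproducts are nilpotent and $A_n\cdots A_1x\neq0$, then the vectors $A_i\cdots A_1x$ span distinct lines. Hence $N_k(d)\leq|k|^d$, and $\log N_k(d)$ has order $d$.

Second, in characteristic zero we only know that the order of $\log N_k(d)$ lies between $\sqrt d$ and $d\log d$. By \eqref{niltr}, an argument that uses only the traces of the subproducts cannot lower the second of these orders. By Theorem \ref{arch}(b), a subexponential length in \eqref{eqmain} over $\R$ or $\C$ would force the constant $C$ to grow with $d$. We do not know whether $N_\C(d)$ is subexponential.

\end{document}
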